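\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{procedure}{Procedure}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\renewcommand{\vec}[1]{\mathbf{#1}}

\begin{document}

\title[Perfect Matchings in Random Sparsifications via Switchings]{Perfect Matchings in Random Sparsifications of Dense Hypergraphs via Switchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
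Let $H$ be an $n$-vertex $k$-uniform hypergraph whose minimum $\ell$-degree is above the threshold for perfect fractional matchings, and let $H_p$ keep each edge independently with probability $p\ge C\log n/n^{k-1}$. Han and Zhao gave a polynomial-time algorithm that decides, with small one-sided error, whether $H_p$ has a perfect matching.

We give a short proof of their theorem. One switching lemma and two double counts show that perfect matchings exist, are numerous and are spread whenever a single congruence holds. Harris's inequality then replaces the partial exposure of $H_p$. The proof uses no absorbing matching, almost perfect matching theorem or random redistribution. It also does not use the structural theorem of Gan and Han, and the case $p=1$ reproves their decision theorem.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a vertex set $V(H)$ and a family $E(H)$ of $k$-subsets of it, called edges. A \emph{matching} is a family of disjoint edges, and it is \emph{perfect} if these edges partition $V(H)$. For $k\ge3$ it is $\mathsf{NP}$-complete to decide whether a perfect matching exists~\cite{Karp}. Two questions have therefore been studied at length: which degree conditions make the problem tractable, and whether the answer survives when most edges are deleted at random.

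\subsection{Perfect matchings in dense hypergraphs}

For $1\le\ell<k$, let $\delta_\ell(H)$ be the least number of edges containing an $\ell$-set of vertices. A \emph{perfect fractional matching} gives the edges non-negative weights with total weight $1$ at every vertex. Let $c^*_{k,\ell}$ be the infimum of all $\delta$ such that, for all large $n$, every $n$-vertex $k$-graph with
\begin{equation}\label{eq:degree}
\delta_\ell(H)\ge\delta\binom{n-\ell}{k-\ell}
\end{equation}
has a perfect fractional matching. The $k$-graph of all $k$-sets meeting a fixed set of $\lceil n/k\rceil-1$ vertices shows that
\begin{equation}\label{eq:lower}
c^*_{k,\ell}\ge 1-(1-1/k)^{k-\ell}\ge 1/k .
\end{equation}
Equality in the first bound was conjectured in~\cite{AFHRRS} and follows from the recent proofs of Feige's conjecture; see~\cite{MS}. We need only~\eqref{eq:lower}.

For $k\ge3$, Szyma\'nska~\cite{Szy} showed that the decision problem stays $\mathsf{NP}$-complete under~\eqref{eq:degree} when $\delta<1-(1-1/k)^{k-\ell}$. After work of Keevash, Knox and Mycroft~\cite{KKM}, Han~\cite{Han}, and Han and Treglown~\cite{HT}, Gan and Han~\cite{GH} proved that it is in $\mathsf P$ for every $\delta>c^*_{k,\ell}$. Han and Zhao~\cite[Theorem~1.4]{HZ} extended this to the random subgraph $H_p$, which keeps each edge of $H$ independently with probability $p$. Our purpose is to give a simpler proof of their theorem. As in~\cite{HZ}, the algorithm receives both $H$ and $H_p$.

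\begin{theorem}[Main result]\label{thm:main}
Let $1\le\ell<k$ and $c^*_{k,\ell}<\delta\le1$. There are constants $c=c(k)$ and $C=C(k,\delta)$ and a deterministic algorithm with the following properties. Its input is an $n$-vertex $k$-graph $H$ satisfying~\eqref{eq:degree} and a spanning subgraph $G$ of $H$, and it runs in time $O(n^c)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:reject} If it rejects, then $G$ has no perfect matching.
\item\label{it:accept} If $G=H_p$ with $p\ge C\log n/n^{k-1}$, then
\[
\Prob[\text{it accepts and $H_p$ has no perfect matching}]\le \frac1n\,\Prob[\text{it accepts}].
\]
\end{enumerate}
\end{theorem}

Thus, conditioned on acceptance, $H_p$ has a perfect matching with probability at least $1-1/n$, however unlikely acceptance may be. Taking $p=1$ gives the decision theorem of Gan and Han. We do not treat the results of~\cite{HZ} on $F$-factors.

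\subsection{Spread families and the main technical result}

A non-empty family $\mathcal M$ of finite sets is \emph{$\rho$-spread} if every set $S$ is contained in at most $\rho^{|S|}|\mathcal M|$ of its members. For a map $\phi:V(H)\to\Z^d$ and a set $A\subseteq V(H)$, we call $\phi(A):=\sum_{v\in A}\phi(v)$ the \emph{label} of $A$.

\begin{theorem}[Main technical result]\label{thm:tech}
For every $k\ge2$ there are positive integers $D$ and $m$ such that the following holds with $q:=m^D$. Let $1\le\ell<k$ and $c^*_{k,\ell}<\delta\le1$. There are $C_0$ and $n_0$ such that, given a $k$-graph $H$ on $n\ge n_0$ vertices satisfying~\eqref{eq:degree} and $k\mid n$, one can compute in time $O(n^{k+1})$ a map $\phi:V(H)\to\Z^d$, where $d\le D$, with the following property. If $X\subseteq V(H)$ satisfies
\begin{equation}\label{eq:X}
|X|\le kq,\qquad |X|\equiv 0 \pmod k,\qquad \phi(V(H)\setminus X)\in m\Z^d,
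\end{equation}
then $H-X$ has a $(C_0/n^{k-1})$-spread family of perfect matchings.
\end{theorem}

This also recovers the counting theorem of Han and Zhao.

\begin{corollary}[\cite{HZ}]\label{cor:count}
For $1\le\ell<k$ and $c^*_{k,\ell}<\delta\le 1$ there is $\xi>0$ such that, for large $n$, an $n$-vertex $k$-graph that satisfies~\eqref{eq:degree} and has a perfect matching has at least $(\xi n)^{(1-1/k)n}$ of them.
\end{corollary}

\subsection{Related works}

Under degree conditions that force a perfect matching, spread distributions were constructed by Kang, Kelly, K\"uhn, Osthus and Pfenninger~\cite{KKKOP}, by Pham, Sah, Sawhney and Simkin~\cite{PSSS}, and by Kelly, M\"uyesser and Pokrovskiy~\cite{KMP}. The proof of Theorem~\ref{thm:main} in~\cite{HZ}, the only earlier one known to us, adapts the random redistribution method of~\cite{KMP}. It also relies on the partition lemma and structural theorem of~\cite{GH}, the structural theorem of~\cite{HT}, and a theorem on almost perfect matchings. We use none of these. Our only non-elementary input is the theorem relating spread to thresholds (Theorem~\ref{thm:spread}), a version of which is also used in~\cite{HZ}.

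Several of our ideas come from earlier work. Lattices generated by frequent edge types are due to Keevash and Mycroft~\cite{KM}. The search for a bounded matching that corrects the residue comes from~\cite{KKM,Han}. Comparing vertices through common neighbourhoods is the reachability method of Lo and Markstr\"om~\cite{LM}, and Gan and Han~\cite{GH} classify exceptional vertices by the types of their edges. From Lang~\cite{Lang} we take the method of solving the fractional and integral relaxations on a bounded random sample and then passing to a blow-up. Switchings were used to study a uniformly random perfect matching or factor of a dense (hyper)graph by Coulson and Perarnau~\cite{CP}, by Coulson, Keevash, Perarnau and Yepremyan~\cite{CKPY}, and by Glock, Gould, Joos, K\"uhn and Osthus~\cite{GGJKO}. The first half of Step~2 in Section~\ref{sec:tech} is an argument of their kind.

\section{Proof ideas}

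\subsection{\texorpdfstring{Outline for Theorem~\ref{thm:main}}{Outline for the main result}}

The algorithm accepts if $G$ has a small matching whose vertex set $X$ satisfies~\eqref{eq:X}. By the pigeonhole principle every perfect matching contains such a matching, whatever the map $\phi$ is. So rejection is always correct.

The search reveals edges of $H_p$, which is why~\cite{HZ} exposes them selectively. We instead show that with high probability $H_p-X$ has a perfect matching for \emph{all} $X$ satisfying~\eqref{eq:X} at once. This event and acceptance are both increasing, so conditioning on acceptance can only make it more likely.

\subsection{\texorpdfstring{Outline for Theorem~\ref{thm:tech}}{Outline for the technical result}}

Since rejection is correct for every $\phi$, a crude choice of $\phi$ suffices. We greedily put most vertices into boundedly many classes of interchangeable vertices, and label the classes by unit vectors. Each remaining vertex is labelled so that many of its edges have label $\vec 0$. After this, a single lattice $L$ accounts for all vertices.

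The switching lemma applies to an \emph{arbitrary} partition of $V(H)$ into $k$-sets, which need not be edges. If a few of these sets have total label in $L$, then there are many ways to add boundedly many others and repartition the union into edges. Applied to non-edges, this shows that an $\exp(-O(n))$ proportion of all partitions are perfect matchings. That gives existence, and it gives the spread inequality for sets $S$ of linear size. Applied to one edge of a perfect matching, the same lemma gives the spread inequality for smaller $S$.

Section~\ref{sec:prelim} lists standard tools. Section~\ref{sec:label} constructs $\phi$, and Section~\ref{sec:switch} proves the switching lemma. Theorem~\ref{thm:tech}, Theorem~\ref{thm:main} and Corollary~\ref{cor:count} are proved in Sections~\ref{sec:tech}, \ref{sec:main} and~\ref{sec:count}.

\section{Preliminaries}\label{sec:prelim}

We use the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} with the error term due to Rao~\cite{Rao}. The form below is Bell's~\cite[Theorem~3 and Section~4]{Bell}.

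\begin{theorem}\label{thm:spread}
Let $\mathcal M$ be a $\rho$-spread family of $h$-subsets of a finite set $E$, where $h\ge 2$, and let $0<\eta<1$. Keep each element of $E$ independently with probability $p\ge48\rho\log_2(h/\eta)$. Then with probability at least $1-\eta$ the kept set contains a member of $\mathcal M$.
\end{theorem}

\begin{lemma}[Harris~\cite{Harris}]\label{lem:harris}
If $\mathcal A$ and $\mathcal E$ are properties of $H_p$ that are preserved by adding edges, then $\Prob[\mathcal A\cap\mathcal E]\ge\Prob[\mathcal A]\,\Prob[\mathcal E]$.
\end{lemma}

\begin{lemma}[McDiarmid~\cite{McD}]\label{lem:mcd}
Let $Y$ be a function of $s$ independent random variables that changes by at most $a$ when one of them is changed. Then $\Prob[Y\le\mathbb EY-x]\le\exp(-2x^2/(sa^2))$ for $x>0$.
\end{lemma}

The next lemma is the usual counting form of a theorem of Erd\H os~\cite{Erdos}. A \emph{transversal} of an array $(x_{i,a})_{i\in[t],\,a\in[b]}$ is a tuple $(x_{1,a_1},\dots,x_{t,a_t})$ with $a_1,\dots,a_t\in[b]$.

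\begin{lemma}\label{lem:box}
Let $|V|=n$ and let $\mathcal U\subseteq V^t$ have size at least $\theta n^t$. Then at least $\theta^{b^t}n^{bt}$ arrays in $V^{[t]\times[b]}$ have all their transversals in $\mathcal U$.
\end{lemma}

\begin{proof}
Take a uniformly random array. For $0\le i\le t$, let $A_i$ be the event that $\mathcal U$ contains all transversals with $a_{i+1}=\dots=a_t=1$. Then $\Prob[A_0]\ge\theta$. Given all rows except row $i$, the event $A_i$ is an intersection of $b$ independent events, each with the same conditional probability as $A_{i-1}$. Hence $\Prob[A_i]\ge\Prob[A_{i-1}]^b$ by Jensen's inequality.
\end{proof}

\begin{fact}\label{fact:zero}
In an abelian group of order at most $q$, every sequence of $q$ elements has a non-empty subsequence with sum zero. Indeed, two of its $q+1$ initial sums are equal.
\end{fact}

From now on we fix $k,\ell,\delta$ as in Theorem~\ref{thm:main} and put
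\[
D:=2k^29^k,\qquad m:=(k^{2D})!,\qquad q:=m^D.
\]
In Sections~\ref{sec:label}--\ref{sec:tech}, $H$ is a $k$-graph satisfying~\eqref{eq:degree} on a set $V$ of $n$ vertices, where $k\mid n$ and $n$ is large in terms of $k,\ell,\delta$. All constants, including those in $O(\cdot)$, depend only on $k,\ell,\delta$. We write $f+v$ for $f\cup\{v\}$, and $N(v)$ for the family of $(k-1)$-sets $f$ with $f+v\in E(H)$. Averaging~\eqref{eq:degree} and using $\delta>1/k$ gives
\begin{equation}\label{eq:link}
|N(v)|\ge\delta\binom{n-1}{k-1}\ge\frac1k\binom n{k-1}\qquad\text{for all }v\in V.
\end{equation}

\section{Labelling lemma}\label{sec:label}

Let $\vec e_1,\dots,\vec e_d$ be the unit vectors of $\Z^d$.

\begin{lemma}[Labelling lemma]\label{lem:label}
There is $\alpha=\alpha(k)>0$ such that in time $O(n^{k+1})$ one can find a partition $V=V_0\cup V_1\cup\dots\cup V_d$, with $1\le d\le D$ and $V_0$ possibly empty, and a map $\phi:V\to\Z^d$ with the following properties.
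\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} For $i\in[d]$ we have $|V_i|\ge n/D$, and $\phi(v)=\vec e_i$ for all $v\in V_i$.
\item\label{L2} For $i\in[d]$ and $u,v\in V_i$, possibly equal, there are at least $\alpha n^{2k-1}$ triples $(w,f,g)$ with $w\in V_i$, $f\in N(u)\cap N(w)$ and $g\in N(v)\cap N(w)$.
\item\label{L3} For $v\in V_0$ there are at least $\alpha n^{k-1}$ sets $f\in N(v)$ with $f\cap V_0=\emptyset$ and $\phi(f+v)=\vec 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u\sim v$ if $|N(u)\cap N(v)|\ge\frac1{2k^2}\binom n{k-1}$. By~\eqref{eq:link}, $v\sim v$ for all $v$. Among any $2k$ vertices some two are related. Otherwise the union of their neighbourhoods would have density at least $2-\binom{2k}2/(2k^2)>1$ in $\binom V{k-1}$.

Call a set $Z$ \emph{cohesive} if each of its vertices is related to at least $2|Z|/3$ vertices of $Z$. Every non-empty $Y\subseteq V$ has a cohesive subset of size at least $9^{-k}|Y|$. To find one, start with $Z=Y$. While some $v\in Z$ violates the condition, pick it and replace $Z$ by $\{u\in Z:u\not\sim v\}$. Each step keeps more than a third of $Z$. The picked vertices are distinct and pairwise unrelated, so there are fewer than $2k$ steps.

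Remove such cohesive sets $V_1,\dots,V_d$ one after another, until the set $V_0$ of remaining vertices has size at most $n/(2k^2)$. Each removed set has size at least $n/D$, so $d\le D$. Put $\phi(v):=\vec e_i$ for $v\in V_i$, $i\in[d]$. Then~\ref{L1} holds. For $u,v\in V_i$, at least $|V_i|/3\ge n/(3D)$ vertices $w\in V_i$ are related to both, which gives~\ref{L2}.

At most $\frac1{2k}\binom n{k-1}$ of all $(k-1)$-sets meet $V_0$. So, by~\eqref{eq:link}, for each $v\in V_0$ at least $\frac1{2k}\binom n{k-1}$ sets $f\in N(v)$ avoid $V_0$. Their labels take at most $D^{k-1}$ values. Let $-\phi(v)$ be a most frequent one. This gives~\ref{L3}.

The relation $\sim$ is computed in time $O(n^{k+1})$, and the other steps take time $O(n^k)$.
\end{proof}

Fix this partition and this map. By~\ref{L1} and~\ref{L3}, every edge $e$ has $\|\phi(e)\|_1\le k^2$. In particular, the edges have at most $J:=(2k^2+1)^D$ different labels.

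\section{Switching lemma}\label{sec:switch}

We first choose a sample size that separates frequent labels from rare ones. Let $t_0$ be a large constant and put $t_{i+1}:=t_i^{2k+2}$. The $J+1$ intervals $[t_{i+1}^{-1/2}n^k,\,t_i^{-1/2}n^k)$ with $0\le i\le J$ are disjoint. Hence for some $t\in\{t_0,\dots,t_J\}$, every vector of $\Z^d$ is the label of either at least $t^{-1/2}n^k$ edges or fewer than $t^{-k-1}n^k$ edges. Fix such a $t$, and note that $t=O(1)$.

Call the vectors of the first kind \emph{frequent}, and let $L$ be the subgroup of $\Z^d$ that they generate. Let $H^*$ be the spanning subgraph of $H$ formed by the edges with label in $L$.

\begin{definition}
Let $R\subseteq V$ and $b\in\mathbb N$. Let $\vec u\in V^t$ have distinct entries, forming a set $U$ disjoint from $R$. An \emph{$(R,b)$-cover} of $\vec u$ is a multiset of edges of $H^*[U\cup R]$ that covers each vertex of $U$ exactly $b$ times and each vertex of $R$ exactly once, and in which no edge contains two vertices of $R$.
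\end{definition}

\begin{lemma}\label{lem:cover}
We have $m\Z^d\subseteq L$. Moreover, there is a constant $b$ such that for every $R\subseteq V$ with $|R|\le kq$ and $\phi(R)\in L$, a uniformly random $\vec u\in V^t$ has an $(R,b)$-cover with probability at least $1-1/(2k)$.
\end{lemma}

\begin{proof}
Fix such a set $R$ (the empty set is one), and let $U$ be the set of entries of $\vec u$.

\medskip
\textbf{Step 1: A typical sample.} We claim that with probability at least $1-1/(2k)$ all of the following hold.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} $|U|=t$, $U\cap R=\emptyset$, and $U$ meets each of $V_1,\dots,V_d$.
\item\label{U2} $H[U\setminus A]$ has a perfect fractional matching whenever $|A|\le k$.
\item\label{U3} The labels of the edges of $H[U]$ are exactly the frequent vectors.
\item\label{U4} For all $i\in[d]$ and $u,v\in(U\cup R)\cap V_i$, some triple as in~\ref{L2} lies inside $U$. For all $v\in(U\cup R)\cap V_0$, some set as in~\ref{L3} lies inside $U$.
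\end{enumerate}
Property~\ref{U1} fails with probability at most $t(t+kq)/n+D(1-1/D)^t$.

For~\ref{U2}, let $\gamma:=(\delta-c^*_{k,\ell})/3$. Condition on distinct entries in $\ell$ given positions. Let $Y$ be the proportion of $(k-\ell)$-sets of other positions whose entries complete these to an edge. Then $\mathbb EY\ge\delta-\gamma/2$, and one entry affects $Y$ by at most $k/(t-\ell)$. By Lemma~\ref{lem:mcd}, the probability that $|U|=t$ and $\delta_\ell(H[U])<(\delta-\gamma)\binom{t-\ell}{k-\ell}$ is at most $t^\ell\exp(-\gamma^2(t-\ell)/(2k^2))$. Suppose that $|U|=t$ and this does not happen. As $t$ is large, each $H[U\setminus A]$ then has relative minimum $\ell$-degree at least $c^*_{k,\ell}+\gamma$, and~\ref{U2} follows from the definition of $c^*_{k,\ell}$.

For~\ref{U3}, split the positions into disjoint groups of size $k$. This shows that some frequent vector is missed with probability at most $J(1-t^{-1/2})^{\lfloor t/k\rfloor}$. Some other label appears with probability at most $Jt^k\cdot t^{-k-1}=J/t$.

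For~\ref{U4}, condition on the at most two entries that play the roles of $u$ and $v$, and split the other positions into disjoint groups of size $2k-1$. Each group independently supplies the required triple or set with probability at least $\alpha$. So~\ref{U4} fails with probability at most $(t+kq)^2(1-\alpha)^{\lfloor(t-2)/(2k-1)\rfloor}$.

These bounds sum to less than $1/(2k)$ when $t_0$, and then $n$, are large. This proves the claim. Fix $\vec u$ satisfying~\ref{U1}--\ref{U4}, and choose $v_i\in U\cap V_i$ for each $i\in[d]$. By~\ref{U3}, $H[U]=H^*[U]$.

\medskip
\textbf{Step 2: The lattice.} By~\ref{U2} and~\ref{U3}, both $\phi(U)$ and $\phi(U\setminus\{v_i\})$ are real combinations of frequent vectors. Hence so is their difference $\vec e_i$, and there are $d$ linearly independent frequent vectors. Their determinant $\Delta$ satisfies $1\le|\Delta|\le k^{2d}$, and $\Delta\Z^d\subseteq L$ by Cramer's rule. Since $\Delta$ divides $m$, we get $m\Z^d\subseteq L$.

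Let $\Lambda\subseteq\Z^U$ be generated by the indicator vectors $\one_e$ of the edges of $H[U]$. Extend $\phi$ linearly to $\Z^U$, so that $\phi(\Lambda)=L$ by~\ref{U3}. We show that for $\vec y\in\Z^U$,
\begin{equation}\label{eq:lattice}
\phi(\vec y)\in L\quad\Longrightarrow\quad \vec y\in\Lambda .
\end{equation}
If $u\in U\cap V_i$ with $i\in[d]$, then the triple given by~\ref{U4} for $u$ and $v_i$ yields
\[
\one_u-\one_{v_i}=\one_{f+u}-\one_{f+w}+\one_{g+w}-\one_{g+v_i}\in\Lambda.
\]
If $u\in U\cap V_0$, then~\ref{U4} gives $f\subseteq U\setminus V_0$ with $\one_u\equiv-\one_f\pmod\Lambda$ and $\phi(u)=-\phi(f)$. Therefore the congruence $\vec y\equiv\sum_{i\in[d]}\phi(\vec y)_i\one_{v_i}\pmod\Lambda$ holds for every unit vector $\vec y$, and so for every $\vec y\in\Z^U$. In particular $\ker\phi\subseteq\Lambda$. Together with $\phi(\Lambda)=L$, this proves~\eqref{eq:lattice}.

\medskip
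\textbf{Step 3: The cover.} For every $v\in R$ there is a set $f_v\subseteq U$ with $f_v+v\in E(H^*)$. For $v\in V_0$ this is immediate from~\ref{U4}. For $v\in V_i$ with $i\in[d]$, apply~\ref{U4} with $u=v$ and take $f_v:=f$. Then $\phi(f+v)=\phi(f+w)\in L$, as $f+w$ is an edge of $H[U]$.

Put $\vec y:=\sum_{v\in R}\one_{f_v}$. Then $\phi(\vec y)=\sum_{v\in R}\phi(f_v+v)-\phi(R)\in L$. By~\eqref{eq:lattice} we can write $\vec y=\sum_ez_e\one_e$ with integers $z_e$, where $e$ runs over the edges of $H[U]$.

By~\ref{U2} with $A=e$, each edge $e$ has weight $1$ in some perfect fractional matching of $H[U]$. This can be taken rational, because the constraints are linear with integer coefficients. Averaging over $e$ gives a rational perfect fractional matching $\lambda$ of $H[U]$ with all weights positive. If $b$ is a multiple of a suitable positive integer, then all the numbers $b\lambda_e-z_e$ are non-negative integers. Take each edge $e$ of $H[U]$ exactly $b\lambda_e-z_e$ times, and each edge $f_v+v$ once. This is an $(R,b)$-cover of $\vec u$.

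Finally, once $U$ is identified with $[t]$, we may choose $\lambda$ and $(z_e)$ as functions of $t$, $H[U]$ and $\vec y\in\{0,\dots,kq\}^t$. There are $O(1)$ possibilities for these data, so one constant $b$ serves for all of them.
\end{proof}

Put $T:=bt$. Let $\mathcal B$ be any partition of $V$ into $k$-sets, which we call \emph{blocks}, and let $R$ be a union of blocks. A \emph{switch} for $R$ is a set of $T$ further blocks whose union with $R$ has a perfect matching in $H^*$ in which no edge contains two vertices of $R$. To \emph{apply} the switch is to replace its blocks and those of $R$ by the edges of one such matching.

\begin{lemma}[Switching lemma]\label{lem:switch}
There is a constant $\varepsilon>0$ such that the following holds for every partition $\mathcal B$ of $V$ into $k$-sets and every $\mathcal F\subseteq\mathcal B$ with $|\mathcal F|\le\varepsilon n$. If $R$ is a union of at most $q$ blocks and $\phi(R)\in L$, then at least $\varepsilon n^T$ switches for $R$ contain no block of $\mathcal F$.
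\end{lemma}

\begin{proof}
Let $\sigma$ be a permutation of $V$ whose cycles are the blocks, and let it act on tuples entry by entry. If $\vec u$ is uniform in $V^t$, then so is each $\sigma^j\vec u$. By Lemma~\ref{lem:cover} and a union bound, for at least half of all $\vec u$, the tuple $\vec u$ has an $(R,b)$-cover and each of $\sigma\vec u,\dots,\sigma^{k-1}\vec u$ has an $(\emptyset,b)$-cover.

For each such $\vec u$ choose these $k$ covers. In the cover of $\sigma^j\vec u$, replace each vertex $\sigma^j(u_i)$ by its position $i$. This gives a multiset $P_j$ of $k$-subsets of $[t]\sqcup R$, with multiplicities at most $b$. There are $O(1)$ possible sequences $(P_0,\dots,P_{k-1})$. So one sequence is shared by a set $\mathcal U$ of at least $\theta n^t$ tuples, for a constant $\theta>0$.

By Lemma~\ref{lem:box}, at least $\theta^{b^t}n^T$ arrays $(x_{i,a})$ have all their transversals in $\mathcal U$. Discard those with two entries in one block, or with an entry in $R$ or in a block of $\mathcal F$. This removes at most $Tk\varepsilon n^T+O(n^{T-1})$ arrays. If $\varepsilon$ is small, at least $\theta^{b^t}n^T/2$ remain.

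We claim that the $T$ blocks met by a remaining array form a switch. These blocks consist of the $kT$ distinct vertices $\sigma^j(x_{i,a})$ with $0\le j<k$. For all $i$ and $j$, replace the $b$ occurrences of $i$ in $P_j$ by $\sigma^j(x_{i,1}),\dots,\sigma^j(x_{i,b})$, using each once. The resulting $k$-sets partition the union of $R$ and the $T$ blocks, and none contains two vertices of $R$. A set obtained from $P_j$ involves at most one entry of each row, and these entries extend to a transversal $\vec u\in\mathcal U$. The set therefore belongs to the chosen cover of $\sigma^j\vec u$, so it is an edge of $H^*$. This proves the claim.

Each switch arises from at most $(kT)^T$ arrays, so the lemma holds for small enough $\varepsilon$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:tech}}{Proof of the technical result}}\label{sec:tech}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
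Let $\phi$ be given by Lemma~\ref{lem:label}, and let $X$ satisfy~\eqref{eq:X}. Put $W:=V\setminus X$ and $h:=|W|/k\ge n/(2k)$. By Lemma~\ref{lem:cover}, we have $\phi(W)\in L$ and $|\Z^d/L|\le q$. Let $\Omega$ be the set of partitions of $W$ into $k$-sets, and let $\mathcal M\subseteq\Omega$ be the set of perfect matchings of $H^*[W]$. We show that $\mathcal M$ is the required family.

To use Lemma~\ref{lem:switch} for a member of $\Omega$, we add a fixed partition of $X$ into at most $q$ blocks and always put these blocks in $\mathcal F$. Applying a switch then gives another member of $\Omega$.

\medskip
\textbf{Step 1: Counting.} We prove that, for some constant $K$,
\begin{equation}\label{eq:many}
|\Omega|\le\exp(2Kn)\,|\mathcal M|.
\end{equation}
In particular, $\mathcal M\ne\emptyset$. Call a block \emph{bad} if it is not an edge of $H^*$. Let $a_j$ be the number of members of $\Omega$ with at most $j$ bad blocks, so that $a_0=|\mathcal M|$ and $a_h=|\Omega|$.

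Consider a member of $\Omega$ with exactly $j\ge1$ bad blocks. Their total label lies in $L$, since $\phi(W)$ and the labels of the other blocks do. We claim that for some $1\le r\le\min\{j,q\}$, at least $(j/q^2)^r$ sets of $r$ bad blocks have total label in $L$. If $j\le q^2$, one such set is enough: take all the bad blocks when $j\le q$, and use Fact~\ref{fact:zero} otherwise. If $j>q^2$, then at least $j/q\ge m$ bad blocks have the same label modulo $L$, and any $m$ of them will do. This gives at least $\binom{\lceil j/q\rceil}m\ge(j/q^2)^m$ sets, and the claim follows.

Assign such an $r$ to each partition with exactly $j$ bad blocks, and let $x_r$ be the number of partitions assigned $r$. In each of them choose one of these sets of $r$ blocks, and apply a switch for its union. By Lemma~\ref{lem:switch} there are at least $(j/q^2)^r\varepsilon n^T$ ways to do so, and the result has at most $j-r$ bad blocks. Conversely, a given result arises in $O(n^{T+r})$ ways. Indeed, there are at most $n^{T+r}$ choices for its $T+r$ new blocks, and then $O(1)$ choices for the old blocks and for the $r$ chosen among them. Hence $x_r=O\bigl((n/j)^ra_{j-r}\bigr)$. Since $j\le n$, there is a constant $K$ with
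\[
a_j=a_{j-1}+\sum_rx_r\le\sum_{r=1}^j\Bigl(\frac{Kn}j\Bigr)^ra_{j-r}\qquad(1\le j\le h).
\]
It follows by induction that $a_j\le a_0(2Kn)^j/j!$, because
\[
\sum_{r=1}^j\Bigl(\frac{Kn}j\Bigr)^r\frac{(2Kn)^{j-r}}{(j-r)!}
=(2Kn)^j\sum_{r=1}^j\frac{2^{-r}}{j^r(j-r)!}\le\frac{(2Kn)^j}{j!}.
\]
Taking $j=h$ gives~\eqref{eq:many}.

\medskip
\textbf{Step 2: Spread.} Let $S$ be a set of $s\ge1$ edges, and let $\mathcal M_S:=\{M\in\mathcal M:S\subseteq M\}$. We may assume that $S$ is a matching in $H^*[W]$, since otherwise $\mathcal M_S=\emptyset$.

Suppose first that $s\le\varepsilon n/2$, and fix $e\in S$. For each $M\in\mathcal M_S$, use Lemma~\ref{lem:switch} with $R=e$ and with $S$ added to $\mathcal F$. We obtain at least $\varepsilon n^T$ switches. Each gives a member of $\mathcal M_{S\setminus\{e\}}$ in which the vertices of $e$ lie in $k$ different new edges. A given result arises in only $O(n^{T+1-k})$ ways, because $e$ determines $k$ of its $T+1$ new edges. Thus $|\mathcal M_S|\le K'n^{1-k}|\mathcal M_{S\setminus\{e\}}|$ for a constant $K'$. By induction,
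\[
|\mathcal M_S|\le(K'/n^{k-1})^s|\mathcal M|.
\]

Now suppose that $s>\varepsilon n/2$. The proportion of members of $\Omega$ that contain $S$ is
\[
\prod_{i=0}^{s-1}\binom{k(h-i)-1}{k-1}^{-1}\le\prod_{i=0}^{s-1}(h-i)^{-(k-1)}\le\Bigl(\frac3h\Bigr)^{(k-1)s},
\]
where we used $h(h-1)\cdots(h-s+1)\ge(h!)^{s/h}\ge(h/3)^s$. By~\eqref{eq:many} and $n<2s/\varepsilon$,
\[
\frac{|\mathcal M_S|}{|\mathcal M|}\le\exp(2Kn)\Bigl(\frac3h\Bigr)^{(k-1)s}\le\biggl(\frac{(6k)^{k-1}\exp(4K/\varepsilon)}{n^{k-1}}\biggr)^s .
\]
So $\mathcal M$ is $(C_0/n^{k-1})$-spread with $C_0:=\max\{K',(6k)^{k-1}\exp(4K/\varepsilon)\}$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of the main result}}\label{sec:main}

Let $C_0$ and $n_0$ be as in Theorem~\ref{thm:tech}, with $n_0$ large. Taking the maximum over the possible values of $\ell$, we may assume that they depend only on $k$ and $\delta$.

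\begin{procedure}
On input $(H,G)$, do the following.
\begin{enumerate}[label=\arabic*.]
\item If $k\nmid n$, reject. If $n<n_0$, decide by exhaustive search whether $G$ has a perfect matching. In either case, stop.
\item Compute from $H$ the map $\phi$ of Theorem~\ref{thm:tech}.
\item Accept if $G$ has a matching $M_0$, possibly empty, with $|M_0|<q$ and $\phi(V(H)\setminus V(M_0))\in m\Z^d$. Otherwise reject.
\end{enumerate}
\end{procedure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The procedure runs in time $O(n^{k+1}+n^{kq})$, and $q$ depends only on $k$. Its first step never errs, so assume that $k\mid n$ and $n\ge n_0$.

\medskip
\textbf{Rejection.} Suppose that $G$ has a perfect matching $M$. Let $M_0\subseteq M$ be minimal subject to $\phi(V(H)\setminus V(M_0))\in m\Z^d$; note that $M$ itself satisfies this condition. If $|M_0|\ge q$, then by Fact~\ref{fact:zero} some non-empty subset of $M_0$ has total label in $m\Z^d$. Deleting it contradicts minimality. So $|M_0|<q$ and the procedure accepts. This proves~\ref{it:reject}.

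\medskip
\textbf{Acceptance.} Put $C:=96(kq+3)C_0$, and let $G=H_p$ with $p\ge C\log n/n^{k-1}$. Let $\mathcal E$ be the event that $H_p-X$ has a perfect matching for every $X$ satisfying~\eqref{eq:X}. By Theorem~\ref{thm:tech} and Theorem~\ref{thm:spread} with $\eta=n^{-kq-2}$, each such $X$ fails with probability at most $n^{-kq-2}$. There are at most $n^{kq+1}$ such sets, so $\Prob[\mathcal E]\ge1-1/n$.

Let $\mathcal A$ be the event that the procedure accepts. If $\mathcal A$ and $\mathcal E$ both hold, then $M_0$ and a perfect matching of $H_p-V(M_0)$ form a perfect matching of $H_p$. Since $\phi$ depends only on $H$, both events are preserved by adding edges to $H_p$. Lemma~\ref{lem:harris} gives
\[
\Prob[\mathcal A\setminus\mathcal E]\le\Prob[\mathcal A]\,(1-\Prob[\mathcal E])\le\Prob[\mathcal A]/n,
\]
which proves~\ref{it:accept}.
\end{proof}

\section{Enumeration}\label{sec:count}

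\begin{proof}[Proof of Corollary~\ref{cor:count}]
If $H$ has a perfect matching, then the procedure accepts $(H,H)$ with some matching $M_0$. By Theorem~\ref{thm:tech}, $H-V(M_0)$ has a $(C_0/n^{k-1})$-spread family $\mathcal M$ of perfect matchings. The spread inequality for a set $S\in\mathcal M$ gives $|\mathcal M|\ge(n^{k-1}/C_0)^{n/k-q}$. This is at least $(\xi n)^{(1-1/k)n}$ for a small constant $\xi$. Adding $M_0$ to the members of $\mathcal M$ gives distinct perfect matchings of $H$.
\end{proof}

\section{Concluding remarks}

The exponent $kq$ is very large, but Monien's representative families~\cite{Monien} reduce the running time to $O(n^{k+1})$, at the cost of a large constant factor. For a family $E$ of edges and an integer $s\ge0$, define $K_s(E)\subseteq E$ as follows. If $E$ is empty, so is $K_s(E)$. Otherwise pick $e\in E$, and put $K_0(E):=\{e\}$ and
\[
K_s(E):=\{e\}\cup\bigcup_{v\in e}K_{s-1}(\{f\in E:v\notin f\})\qquad(s\ge1).
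\]
If a set $Y$ of at most $s$ vertices is avoided by an edge of $E$, then it is avoided by an edge of $K_s(E)$. Indeed, either $e$ avoids $Y$, or we pick $v\in e\cap Y$ and apply induction to $Y\setminus\{v\}$. Now, for each label, let $E$ be the family of edges of $G$ with that label and keep only $K_{kq}(E)$. This takes time $O(n^k)$ and leaves $O(1)$ edges. The edges of any matching of size less than $q$ can be exchanged, one at a time, for kept edges with the same labels. So the last step of the procedure needs to examine only the kept edges, and Theorem~\ref{thm:main} holds with $c=k+1$.

\begin{thebibliography}{99}

\bibitem{AFHRRS} N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski and B.~Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H os and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012).

\bibitem{Bell} T.~Bell, The Park--Pham theorem with optimal convergence rate, \emph{Electron. J. Combin.} 30 (2023); arXiv:2210.03691.

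\bibitem{CKPY} M.~Coulson, P.~Keevash, G.~Perarnau and L.~Yepremyan, Rainbow factors in hypergraphs, \emph{J. Combin. Theory Ser. A} 172 (2020); arXiv:1803.10674.

\bibitem{CP} M.~Coulson and G.~Perarnau, Rainbow matchings in Dirac bipartite graphs, \emph{Random Structures Algorithms} 55 (2019); arXiv:1711.02916.

\bibitem{Erdos} P.~Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964).

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021).

\bibitem{GH} L.~Gan and J.~Han, On the Keevash--Knox--Mycroft conjecture, \emph{J. Combin. Theory Ser. B} (2025). Conference version: The decision problem for perfect matchings in dense hypergraphs, ICALP 2022.

\bibitem{GGJKO} S.~Glock, S.~Gould, F.~Joos, D.~K\"uhn and D.~Osthus, Counting Hamilton cycles in Dirac hypergraphs, \emph{Combin. Probab. Comput.} 30 (2021); arXiv:1911.08887.

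\bibitem{Han} J.~Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, \emph{Trans. Amer. Math. Soc.} 369 (2017).

\bibitem{HT} J.~Han and A.~Treglown, The complexity of perfect matchings and packings in dense hypergraphs, \emph{J. Combin. Theory Ser. B} 141 (2020).

\bibitem{HZ} J.~Han and J.~Zhao, Perfect matchings in random sparsifications of dense hypergraphs, arXiv:2507.11359.

\bibitem{Harris} T.~E.~Harris, A lower bound for the critical probability in a certain percolation process, \emph{Proc. Cambridge Philos. Soc.} 56 (1960).

\bibitem{KKKOP} D.~Y.~Kang, T.~Kelly, D.~K\"uhn, D.~Osthus and V.~Pfenninger, Perfect matchings in random sparsifications of Dirac hypergraphs, \emph{Combinatorica} 44 (2024); arXiv:2211.01325.

\bibitem{Karp} R.~M.~Karp, Reducibility among combinatorial problems, in \emph{Complexity of Computer Computations}, Plenum, 1972.

\bibitem{KKM} P.~Keevash, F.~Knox and R.~Mycroft, Polynomial-time perfect matchings in dense hypergraphs, \emph{Adv. Math.} 269 (2015); arXiv:1307.2608.

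\bibitem{KM} P.~Keevash and R.~Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} 233 (2015); arXiv:1108.1757.

\bibitem{KMP} T.~Kelly, A.~M\"uyesser and A.~Pokrovskiy, Optimal spread for spanning subgraphs of Dirac hypergraphs, \emph{J. Combin. Theory Ser. B} 169 (2024); arXiv:2308.08535.

\bibitem{Lang} R.~Lang, Tiling dense hypergraphs, arXiv:2308.12281.

\bibitem{LM} A.~Lo and K.~Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} 31 (2015).

\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge University Press, 1989.

\bibitem{MS} A.~Milojevi\'c and B.~Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.

\bibitem{Monien} B.~Monien, How to find long paths efficiently, \emph{Ann. Discrete Math.} 25 (1985).

\bibitem{PSSS} H.~T.~Pham, A.~Sah, M.~Sawhney and M.~Simkin, A toolkit for robust thresholds, arXiv:2210.03064.

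\bibitem{Rao} A.~Rao, Coding for sunflowers, \emph{Discrete Anal.} (2020), Paper No.~2.

\bibitem{Szy} E.~Szyma\'nska, The complexity of almost perfect matchings and other packing problems in uniform hypergraphs with high codegree, \emph{European J. Combin.} 34 (2013).

\end{thebibliography}

\end{document}
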